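\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\us}{{\mathbb{S}^{n-1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf The optimal Leray-Trudinger inequality\\ by integration along one ray}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
\noindent We give a short, self-contained proof of the optimal Leray-Trudinger inequality of \cite{dBPP1}, in every dimension. H\"older's inequality on one well chosen ray bounds the exponential pointwise by an integrable function, so that spherical means, $L^q$ estimates and Trudinger's inequality itself are not needed.
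\end{abstract}

\section{Introduction}

Let $\Om\subset\Rn$, $n\geq2$, be a bounded domain containing the origin, and put $n':=n/(n-1)$. Two classical inequalities describe what the integral $\int_\Om|\nabla u|^n\,\dd x$ controls when $u\in C_c^1(\Om)$. \emph{Trudinger's inequality} \cite{Tr} (see \cite{M} for the sharp constant) gives a uniform bound for the mean of $e^{\alpha|u|^{n'}}$ when this integral is at most $1$ and $\alpha>0$ is small. \emph{Leray's inequality} (\cite{Le} for $n=2$; see \cite{BFT} for all $n$) states that
\[
 I_n[u]:=\int_\Om|\nabla u|^n\,\dd x
 -\Big(\frac{n-1}{n}\Big)^n\int_\Om\frac{|u|^n}{|x|^n}X_1^n\Big(\frac{|x|}{R_\Om}\Big)\,\dd x\geq0,
\]
where $R_\Om:=\sup_{x\in\Om}|x|$ and
\[
 X_1(t):=(1-\log t)^{-1},\quad t\in(0,1],\qquad X_1(0):=0.
\]

A \emph{Leray-Trudinger inequality} combines the two by asserting exponential integrability on the class
\[
 \mathcal{I}_n(\Om):=\big\{u\in C_c^1(\Om)~\big|~I_n[u]\leq1\big\}.
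\]
Psaradakis and Spector \cite{PsSp} found that this is possible only after $u$ is multiplied by a weight, and that $X_1^\e$ will do for each $\e>0$. Mallick and Tintarev \cite{MT} improved the weight to $X_2^{2/n}$, where $X_2:=X_1\circ X_1$, and ruled out $X_2^\gamma$ for $\gamma<1/n$. The endpoint was reached by di Blasio, Pisante and Psaradakis \cite{dBPP1}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
There is a constant $c=c(n)>0$ such that, for every bounded domain $\Om\subset\Rn$, $n\geq2$, containing the origin,
\begin{equation}\label{LT}
 \sup_{u\in\mathcal{I}_n(\Om)}\frac1{|\Om|}\int_\Om
 e^{\alpha\left[|u|X_2^{1/n}(|x|/R_\Om)\right]^{n'}}\,\dd x<\infty
 \qquad\forall~\alpha\leq c.
\end{equation}
If $X_2^{1/n}$ is replaced by $X_2^\gamma$ with $\gamma<1/n$, the supremum is infinite for every $\alpha>0$.\footnote{We refer throughout to the August 2022 version of \cite{dBPP1}. Its Theorem 1.1 says that the exponent cannot be ``increased''. Since $X_2\leq1$, a larger exponent only weakens \eqref{LT}; the intended assertion is the one above.}
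\end{theorem}

In \cite{dBPP1}, inequality \eqref{LT} comes from summing the exponential series, after showing that the $L^q$ norm of $uX_2^{1/n}$ is $O(q^{1/n'})$. For that bound $u$ is expanded in spherical harmonics. The spherical mean is treated through the radial case of the theorem and an improved $L^2$ Hardy identity. The rest is treated through the Poincar\'e inequality on the sphere and the $L^q$ form of Trudinger's inequality. The same decomposition is used in \cite{AGM} for logarithmically weighted Sobolev spaces. A second proof, which covers anisotropic norms, is given in \cite[Theorem 1.2]{dBPP3}. According to the outline in its introduction, on which our comparison rests, it also proceeds through the growth of $L^q$ norms.

We prove instead a pointwise bound. For $R_\Om=1$ it reads
\begin{equation}\label{pointwise}
 e^{c\left[|u(x)|X_2^{1/n}(|x|)\right]^{n'}}
 \leq2+\frac{e}{|x|}+\int_\Om\frac{F(y)}{|x-y|^{n-1}}\,\dd y,
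\end{equation}
where $F$ is a nonnegative function whose integral is comparable to $I_n[u]$. Integration in $x$ then gives \eqref{LT}. To obtain \eqref{pointwise}, we choose a ray from $x$ which carries little of $F$, cut it at distance $|x|$ from $x$, and apply H\"older's inequality on each piece. There is no separate radial case, and no Sobolev, Poincar\'e or Trudinger inequality is used.

The new step is this reduction to a single ray; the other ingredients are known. The two lower estimates contained in Proposition \ref{energy} are \cite[Proposition 2.6]{PsSp} and \cite[Proposition 2.2]{dBPP1}, and the vectorial inequality behind them is standard (see e.g.\ \cite[Lemma 2.1]{SY}). The computations on the two pieces of the ray are those used for radial functions in \cite{M} and in \cite[Lemma 5]{CR}, \cite[Lemma 3.1]{dBPP1}, respectively. Averaging over rays underlies the representation formula employed in \cite{PsSp,MT}, and the use of a length scale depending on the point is Hedberg's idea \cite{He}. The optimality assertion is due to \cite{MT}; our test functions are of the kind used in \cite[\S2.2]{SY}. Everything we need is proved below.

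\section{Preliminary estimates}

\textbf{Notation.} Both $I_n[u]$ and the mean in \eqref{LT} are invariant under dilations, so we take $R_\Om=1$. Then $\Om$ lies in the unit ball. When no argument is shown, $X_1$ and $X_2$ are evaluated at $|x|$. The letter $C$ denotes positive constants depending only on $n$, and $A\asymp B$ means $C^{-1}B\leq A\leq CB$. We write $\sigma_n$ for the area of $\us$. Powers with exponent $0$ are equal to $1$.

\subsection{The logarithmic weights}

From $X_1'(t)=X_1^2(t)/t$ we get
\begin{equation}\label{Xint}
 \int_r^1\frac{X_1(t)}{t}\,\dd t=-\log X_1(r)=\frac1{X_2(r)}-1,\qquad0<r\leq1.
\end{equation}
Also,
\begin{equation}\label{doubling}
 X_1(s)\leq2X_1(t)\qquad\text{if }s,t\in(0,1]\text{ and }s\leq2t,
\end{equation}
because $1-\log t\leq1-\log s+\log2\leq2(1-\log s)$.

\subsection{A two-sided estimate on $I_n[u]$}

Given $u\in C_c^1(\Om)$, define in $\Om\setminus\{0\}$
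\begin{equation}\label{F}
 v:=X_1^{1/n'}u,\qquad
 F:=X_1^{1-n}|\nabla v|^n+|x|^{2-n}X_1^{-1}|v|^{n-2}|\nabla v|^2,
\end{equation}
and set $v=F=0$ elsewhere. Thus $v$ is continuous on $\Rn$, is $C^1$ away from the origin, and has compact support in $\Om$.

\begin{proposition}\label{energy}
For every $u\in C_c^1(\Om)$ we have $I_n[u]\asymp\int_\Om F\,\dd x$.
\end{proposition}

\noindent\textbf{Proof.} The eigenvalues of the Hessian of $|\xi|^n$ lie between $n|\xi|^{n-2}$ and $n(n-1)|\xi|^{n-2}$. Hence, for $a,b\in\Rn$, Taylor's formula gives
\begin{align}\nonumber
 |a+b|^n-|a|^n-n|a|^{n-2}a\cdot b
 &\asymp|b|^2\int_0^1(1-s)|a+sb|^{n-2}\,\dd s\\
 \label{vec}&\asymp|b|^n+|a|^{n-2}|b|^2.
\end{align}
The second step holds because the integral is a continuous positive function of $(a,b)\neq(0,0)$, homogeneous of degree $n-2$. Now $\nabla u=a+b$ in $\Om\setminus\{0\}$, with
\[
 a:=-\frac1{n'}X_1^{1/n}v\frac{x}{|x|^2},\qquad b:=X_1^{-1/n'}\nabla v.
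\]
For this choice the right side of \eqref{vec} is comparable to $F$. Since $|a|=X_1|u|/(n'|x|)$, both $a$ and $b=\nabla u-a$ belong to $L^n(\Om)$, and $|a+b|^n-|a|^n$ has integral $I_n[u]$. The remaining term is
\[
 -n|a|^{n-2}a\cdot b=(n'|x|)^{1-n}\,\partial_r\big(|v|^n\big),
\]
where $\partial_r$ is the radial derivative. In polar coordinates its integral is zero, since $v$ vanishes at the origin and on the unit sphere. \qed

\section{Proof of the main result}

\subsection{The pointwise estimate}

\begin{proposition}\label{key}
There is $c=c(n)>0$ such that \eqref{pointwise} holds for all $u\in\mathcal{I}_n(\Om)$ and $x\in\Om\setminus\{0\}$, with $F$ given by \eqref{F}.
\end{proposition}

\noindent\textbf{Proof.} Fix $x$ and put
\[
 r:=|x|,\qquad P:=\int_\Om\frac{F(y)}{|x-y|^{n-1}}\,\dd y,\qquad\delta:=\frac1{1+P}.
\]
Here $P$ is finite, because $F$ is integrable and is bounded near $x$.

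\smallskip
\noindent\emph{Choice of the ray.} Polar coordinates centred at $x$ and Proposition \ref{energy} give
\begin{equation}\label{average}
 \int_\us\int_0^\infty F(x+t\theta)\big(t^{n-1}+\delta^{n-1}\big)\,\dd t\,\dd\sigma(\theta)
 =\int_\Om F\,\dd y+\delta^{n-1}P\leq C.
\end{equation}
So the hemisphere $\{\theta\cdot x\geq0\}$ contains a direction $\theta$ for which
\begin{equation}\label{ray}
 \int_0^1F(x+t\theta)(t+\delta)^{n-1}\,\dd t\leq C.
\end{equation}
Let $g(t):=v(x+t\theta)$. Since $\theta\cdot x\geq0$,
\[
 \max\{r,t\}\leq|x+t\theta|\leq2\max\{r,t\}.
\]
The left inequality shows that $g\in C^1([0,1])$ and $g(1)=0$. The right one, together with \eqref{doubling} and \eqref{F}, shows that
\begin{align}
 \label{F1}|g'(t)|^n&\leq CX_1^{n-1}(r)\,F(x+t\theta)&&\text{for }0\leq t\leq r,\\
 \label{F2}|g(t)|^{n-2}|g'(t)|^2&\leq Ct^{n-2}X_1(t)\,F(x+t\theta)&&\text{for }r\leq t\leq1.
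\end{align}
(Where $x+t\theta\notin\Om$, both sides vanish.)

\smallskip
\noindent\emph{Integration along the ray.} On $[0,r]$, H\"older's inequality, \eqref{F1} and \eqref{ray} yield
\begin{align}\nonumber
 |g(0)-g(r)|
 &\leq\bigg(\int_0^r|g'|^n(t+\delta)^{n-1}\,\dd t\bigg)^{1/n}
 \bigg(\int_0^r\frac{\dd t}{t+\delta}\bigg)^{1/n'}\\
 \label{near}&\leq C\big[X_1(r)\log(1+r/\delta)\big]^{1/n'}.
\end{align}
On $[r,1]$ we integrate the derivative of $|g|^{n/2}$. The Cauchy-Schwarz inequality, \eqref{F2}, \eqref{ray} and \eqref{Xint} yield
\begin{align}\nonumber
 |g(r)|^{n/2}
 &\leq\frac n2\bigg(\int_r^1|g|^{n-2}|g'|^2\frac{t}{X_1(t)}\,\dd t\bigg)^{1/2}
 \bigg(\int_r^1\frac{X_1(t)}{t}\,\dd t\bigg)^{1/2}\\
 \label{far}&\leq CX_2^{-1/2}(r).
\end{align}
Now $u(x)=X_1^{-1/n'}(r)g(0)$, $X_1^{-1}(r)=\log(e/r)$ and $X_2\leq1$. Therefore \eqref{near} and \eqref{far} give
\begin{equation}\label{twologs}
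 |u(x)|X_2^{1/n}(r)\leq C\big[\log(1+r/\delta)\big]^{1/n'}+C\big[\log(e/r)\big]^{1/n'}.
\end{equation}
Both logarithms are at most $\log(2+e/r+P)$, and \eqref{pointwise} follows. \qed

\subsection{Proof of Theorem \ref{main}}

\textbf{Proof of \eqref{LT}:} Let $u\in\mathcal{I}_n(\Om)$ and $\alpha\leq c$. Integrating \eqref{pointwise}, we find by Tonelli's theorem and Proposition \ref{energy} that
\[
 \int_\Om e^{\alpha\left[|u|X_2^{1/n}\right]^{n'}}\dd x
 \leq\int_{|x|<1}\Big(2+\frac e{|x|}\Big)\dd x
 +\int_\Om F\,\dd y\int_{|z|<2}\frac{\dd z}{|z|^{n-1}}\leq C.
\]

\medskip
\noindent\textbf{Optimality of the exponent:} Let $\gamma<1/n$ and $\alpha>0$. We use the radial variable $s:=1/X_2(r)$, $r=|x|$, for which $\dd s=-X_1(r)\,\dd r/r$ by \eqref{Xint}. Fix $\eta\in C_c^1((1,4))$ with $\eta=1$ on $[2,3]$, and for $\e>0$ set
\[
 v_k:=\e k^{1/n}\eta(s/k),\qquad u_k:=X_1^{-1/n'}v_k.
\]
These functions are supported in annuli which shrink to the origin, so $u_k\in C_c^1(\Om)$ for large $k$. By Proposition \ref{energy},
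\begin{align*}
 I_n[u_k]&\leq C\int_1^\infty\big(|\partial_sv_k|^n+|v_k|^{n-2}|\partial_sv_k|^2\big)\,\dd s\\
 &=C\e^n\int_1^4\big(k^{2-n}|\eta'|^n+|\eta|^{n-2}|\eta'|^2\big)\,\dd\tau.
\end{align*}
Hence we can fix $\e$ so that $u_k\in\mathcal{I}_n(\Om)$ for all large $k$. On the annulus $A_k:=\{2k\leq s\leq3k\}$,
\[
 |u_k|X_2^\gamma=\e\,(k/s)^{1/n}s^{1/n-\gamma}X_1^{-1/n'}
 \geq\e\,3^{-1/n}k^{1/n-\gamma}\big[\log(e/|x|)\big]^{1/n'}.
\]
As $k^{1/n-\gamma}\to\infty$, for large $k$ we obtain
\[
 \int_\Om e^{\alpha\left[|u_k|X_2^\gamma\right]^{n'}}\dd x
 \geq\int_{A_k}\frac{\dd x}{|x|^n}
 \geq\int_{A_k}\frac{X_1}{|x|^n}\,\dd x=\sigma_nk.
\]
Letting $k\to\infty$ completes the proof of the theorem. \qed

\begin{remark}
Although Theorem \ref{main} does not require it, the supremum in \eqref{LT} can be bounded in terms of $n$ alone, after decreasing $c(n)$. Let $\rho$ be the radius of a ball of volume $|\Om|$. In the proof of Proposition \ref{key} take $\delta:=\rho/(1+\rho^{n-1}P)$, and add $\rho^{-n}\chi_\Om(x+t\theta)t^{n-1}$ to the integrand in \eqref{average}. The double integral is still at most $C$. So we may choose the ray to satisfy \eqref{ray} and also to leave $\Om$ for the first time at some $t=\ell\leq\min\{1,C\rho\}$. In particular $g(\ell)=0$.

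If $\ell\leq\sqrt r$, then $X_1(|x+t\theta|)\leq2X_1(\sqrt r)\leq4X_1(r)$ for $t<\ell$. The argument for \eqref{near} then applies on all of $[0,\ell]$ and gives $|u(x)|^{n'}\leq C\log(1+\ell/\delta)$. If $\ell>\sqrt r$, we insert $r\leq\ell$ and $\log(e/r)\leq2\log(e\ell/r)$ in the first and second terms of \eqref{twologs}, respectively. In both cases
\[
 e^{c\left[|u(x)|X_2^{1/n}\right]^{n'}}\leq1+\frac\ell\delta+\frac{e\ell}{r}
 \leq C\bigg(1+\frac\rho{|x|}+\rho^{n-1}\int_\Om\frac{F(y)}{|x-y|^{n-1}}\,\dd y\bigg).
\]
The right side has mean at most $C$ over $\Om$, because for $\beta\in\{1,n-1\}$ and every $y$,
\[
 \int_\Om|x-y|^{-\beta}\,\dd x\leq\int_{|z|<\rho}|z|^{-\beta}\,\dd z\leq C\rho^{n-\beta}.
\]
\end{remark}

\end{document}
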